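\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\lv}{\underline v}
\newcommand{\uv}{\overline v}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Sequentially Worst-Case Pricing via Price Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller without commitment posts prices to a buyer whose information is chosen each period by an adversary. We give a simpler proof of the finite-horizon equilibrium characterization of Li, Libgober and Mu. Every pricing strategy acts like a lottery over one-time offers. This reduces the adversary's problem to a static inequality and leaves the seller with a convex recursion in one variable. The buyer follows myopic thresholds in every equilibrium. When the adversary only recommends actions, prices are decreasing and uniquely determined by the opening price. The original proof treats this restriction as harmless, but we show by example that uniqueness and determinism both fail without it. The lottery also yields a half-page proof of the authors' safety theorem.
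\end{abstract}

\section{Introduction}

A seller has finitely many periods in which to sell one object, and cannot commit to later prices. The buyer learns her value gradually. After each offer, a third player, Nature, chooses what she learns next so as to minimize the seller's continuation profit. Li, Libgober and Mu (henceforth LLM) introduced this game. Their main result, Theorem 1, makes two claims. First, the buyer acts as if Nature merely minimized the probability of a sale in each period. Second, the price path is unique, deterministic after the first period, and decreasing.

LLM prove these claims by one backward induction over all three players. They reduce signals to recommendations, carry the seller's value as a weak-$*$ continuous function on a space of measures, and locate each cutoff through a fixed-point condition and a monotone selection theorem. The players must be treated together because the analysis of Nature relies on prices falling in equilibrium.

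\subsection{Our Approach}

We separate the players. Any pricing strategy, however random or non-monotone, can be represented as a lottery over take-it-or-leave-it offers. Against a single offer, information that strictly helps the buyer is strictly costly to Nature. Averaging this fact over the lottery determines how Nature and the buyer respond to \emph{every} pricing strategy.

What remains is a problem for the seller alone, whose state is one number. His value is convex in that number, so each cutoff solves a strictly concave maximization. The argument needs no revelation principle, no topology on beliefs and no fixed point. Beyond elementary convexity and probability, it uses only the envelope theorem.

\subsection{Our Results}

\begin{enumerate}
\item \textbf{The characterization.} We prove the claim about the buyer for all equilibria. We prove existence and the claims about prices for \emph{direct} equilibria, in which a waiting buyer has learned only that she should wait. These include the equilibria to which LLM reduce in the first step of their proof.
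\item \textbf{Its exact scope.} We do not prove the claims about prices for all equilibria, because that statement is false. With uniform values, uniqueness fails for three periods and determinism fails for four. Both also fail at the discount factor $\delta=0$, which LLM allow.
\item \textbf{Safety.} LLM's Theorem 2 follows from the lottery and a summation by parts.
\end{enumerate}

\subsection{Relevant Literature}

The game, the myopic threshold process and the notion of safety are due to LLM. The function $G$ below is the ``pressed'' distribution of Libgober and Mu (2021), who study the problem with commitment. The link to a known-values game with a transformed distribution appears in Libgober and Mu (2023), an earlier version of LLM. We know of no proof of the theorem outside these versions. Threshold solutions to static persuasion problems go back to Kamenica and Gentzkow (2011) and Kolotilin (2015).

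Two other ideas are borrowed. Our lottery is a discrete-time case of the representation by running extrema in Bank and El Karoui (2004) and Bank and F\"ollmer (2003), and is related to the prevailing charge of Weber (1992). The seller's recursion, and the reason he does not randomize after the first period, come from Fudenberg, Levine and Tirole (1985) and Gul, Sonnenschein and Wilson (1986). We prove what we need from both sources. Our contribution is to use the lottery to take Nature out of the seller's induction, and to identify the restriction that the theorem requires.

\section{Model}

\subsection{Environment and Equilibrium}

There are $T<\infty$ periods and a common discount factor $\delta\in(0,1)$. The buyer's value $v$ has a distribution $F$ with a density and with support $[\lv,\uv]\subset\mathbb R_+$. Nobody observes $v$.

In period $t$ the seller, who sees only past prices, posts $p_t\ge0$. Nature, which sees all prices so far and all past experiments and signals, then chooses an arbitrary experiment about $v$. The buyer sees the experiment and its signal, and either buys or waits. A purchase ends the game, giving her $\delta^{t-1}(v-p_t)$ and the seller $\delta^{t-1}p_t$. Without a purchase both get zero. Strategies are measurable and may be mixed. We write $p^t=(p_1,\dots,p_t)$.

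In an \emph{equilibrium}, the seller and the buyer maximize their continuation payoffs at every history, and Nature minimizes the seller's. Beliefs follow Bayes' rule wherever possible. Nature and the buyer share a belief about $v$, which responds only to signals.

\begin{definition}
An equilibrium is \textbf{direct} if, along every price history, a buyer who has not yet bought almost surely holds the posterior about $v$ implied by that fact alone.
\end{definition}

An equilibrium in which Nature sends only the obeyed recommendations ``buy'' and ``wait'' is direct. The definition places no restriction on Nature's deviations.

\subsection{Pools and Thresholds}

Let $v$ have distribution $\mu$ with mean $m$. Call a possibly randomized event $A$ a \emph{$w$-pool} if $\E[(v-w)\one_A]\le0$, and let $G_\mu(w)$ be the largest probability of a $w$-pool. Thus $G_\mu$ is nondecreasing, and $G_\mu(w)=1$ exactly when $w\ge m$.

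Among events of probability $x$, the bottom $x$ fraction of $\mu$ has the lowest mean. So the bottom $G_\mu(w)$ fraction is a largest $w$-pool, and it is almost surely the only one if $\mu$ is atomless. If $\mu^x$ denotes $\mu$ conditioned on its bottom $x$ fraction, then
\begin{equation}\label{eq:trunc}
x\,G_{\mu^x}(w)=\min\{x,G_\mu(w)\}.
\end{equation}
For the prior, put $g(x)=\E[v\mid F(v)\le x]$ and $g(0)=\lv$. This function is continuous and strictly increasing on $[0,1]$. The function $G:=G_F$ is its inverse, extended by $0$ on the left and by $1$ on the right.

Given a pricing strategy, the \emph{cutoff} $w_t=w_t(p^t)$ is the posterior mean at which a buyer who expects no further information is indifferent between buying and waiting. Under the \emph{myopic threshold process}, a buyer with belief $\mu$ learns whether $v$ is in the bottom $G_\mu(w_t)$ fraction of $\mu$, and waits exactly when it is. By \eqref{eq:trunc}, she is then still present after period $t$ exactly when
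\begin{equation}\label{eq:q}
F(v)\le q_t:=G(\min\{w_1,\dots,w_t\}),\qquad q_0:=1.
\end{equation}

\section{Solution of the Model}

A price path lists the prices posted while the buyer is present with positive probability.

\begin{theorem}\label{thm:main}
\emph{(a)} In every equilibrium, the buyer's purchase date is almost surely the one given by the myopic threshold process.

\emph{(b)} A direct equilibrium exists. The primitives determine a set of opening prices and, for each of them, one continuation path. Every direct equilibrium opens in this set and then follows the corresponding path. These paths are strictly decreasing and all yield the same profit.
\end{theorem}

\subsection{Pricing Strategies as Lotteries}

Fix any pricing strategy. Since the seller sees only prices, we may regard the whole price sequence as drawn independently of $v$, whether or not the buyer is still present. At each price history $p^t$, define the following objects backward from $T$:
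\[
\lambda_T=0,\qquad \lambda_t=\delta\,\E[\nu_{t+1}\mid p^t]\quad(t<T),\qquad C_t(m)=\int(m-w)^+\,d\lambda_t(w).
\]
The measure $\lambda_t$ has mass at most $\delta$. Hence $m-C_t(m)$ rises continuously, strictly and without bound from $0$, and there is a unique $w_t\ge p_t$ with $w_t-C_t(w_t)=p_t$. Let $\nu_t$ be the probability measure that agrees with $\lambda_t$ on $[0,w_t)$ and puts all remaining mass on $w_t$. Then $\nu_t$ has mean $w_t-C_t(w_t)$, so
\begin{equation}\label{eq:lottery}
\int w\,d\nu_t=p_t,\qquad \int(m-w)^+d\nu_t=\max\{m-p_t,\ C_t(m)\}.
\end{equation}
Indeed, the second integral is $C_t(m)$ for $m\le w_t$ and $m-p_t$ for $m\ge w_t$.

By \eqref{eq:lottery} and induction, $C_t(m)$ is the value of waiting for a buyer with mean $m$ who expects no news. So $w_t$ is her cutoff, and she values the pricing strategy as she would a single offer drawn from $\nu_t$. Unrolling the definition gives
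\begin{equation}\label{eq:unroll}
\nu_t=\text{the law of }\min\{w_t,\dots,w_N\}\text{ given }p^t,
\end{equation}
where $N\in\{t,\dots,T\}$ is an independent date with $\Prob(N\ge s)=\delta^{s-t}$.

\subsection{An Illustration with Two Periods}

Let $T=2$ and $F=U[0,2]$, so that $G(w)=w$ on $[0,1]$. For decreasing prices, $\nu_1$ puts weight $1-\delta$ on $w_1$ and weight $\delta$ on $p_2$. A one-time offer $w$ earns $w(1-w)$ in the worst case, and the last price is $p_2=w_1/2$. The seller therefore maximizes
\[
(1-\delta)\,w_1(1-w_1)+\delta\,\tfrac{w_1}2\big(1-\tfrac{w_1}2\big).
\]
The maximum is $(2-\delta)^2/(4(4-3\delta))$, the profit that LLM obtain.

\subsection{Why Directness Is Needed}

\begin{proposition}\label{prop:ex}
Let $\delta=1/2$. For $T=3$ and a suitable uniform prior, two equilibria have the same opening price but different later prices and different profits. For $T=4$ and a suitable uniform prior, there is an equilibrium in which the seller randomizes on path in period $2$.
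\end{proposition}

Nature is willing to supply extra information as long as the largest pools are unchanged at the offers in the support of $\nu_t$. Such information can still raise demand at low prices that the seller does not charge. If he deviates by selling more today, he is then tempted to cut his price sharply tomorrow. The buyer foresees the cut, which makes the deviation unprofitable. The extra information thus gives the seller some commitment power.

LLM's reduction to binary recommendations (their Lemma 3) postpones extra information to the next period. The difficulty is that, after an unexpected price, Nature may no longer be willing to release it.

A footnote to their theorem permits extra information that leaves the buyer's behavior unchanged. If this is imposed as an assumption at \emph{every} price history, the theorem is correct for $\delta>0$. Our proof covers that reading, since it uses directness only to obtain \eqref{eq:q} at every price history.

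\section{Safe Solutions}

Let $y(w)$ solve $\E[v\mid v\le y(w)]=w$. LLM call $F$ \emph{threshold-ratio monotone} if $y(w)/w$ is nondecreasing. They call an equilibrium pricing strategy \emph{safe} if, from every on-path history onward, it earns at least its equilibrium profit against every learning process and every best response of a buyer who knows that process.

\begin{theorem}\label{thm:safe}
If $F$ is threshold-ratio monotone, then the pricing strategy of every direct equilibrium is safe.
\end{theorem}

The proof uses only a finite decreasing sequence of cutoffs that reaches the deadline or clears the market. It therefore also applies to the infinite-horizon path described in LLM's Proposition 1.

\section{Conclusion}

Nature's response to a pricing strategy does not depend on that strategy being optimal. Once this is established, the seller faces the classical durable-goods problem with distribution $G$, provided that Nature volunteers nothing beyond its recommendation.

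One boundary case remains. At $\delta=0$, our proof still shows that direct equilibria exist and have myopic thresholds and falling prices. Uniqueness and determinism can fail, however, because the seller ignores how he will break later ties. For example, let $F^{-1}(u)$ equal $(1-2u)^{-2}$ for $u\le1/4$ and $16u$ for $u\ge1/4$. Then $g(x)$ equals $1/(1-2x)$ and $8x$ on these two ranges. The opening price is $4$, which leaves $q_1=1/2$, and every second price in $[1,2]$ is optimal.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bank, P., and N. El Karoui (2004). A stochastic representation theorem with applications to optimization and obstacle problems. \emph{Annals of Probability} 32, 1030--1067.
\item Bank, P., and H. F\"ollmer (2003). American options, multi-armed bandits, and optimal consumption plans: A unifying view. In \emph{Paris-Princeton Lectures on Mathematical Finance 2002}. Springer.
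\item Danskin, J. M. (1967). \emph{The Theory of Max-Min}. Springer.
\item Fudenberg, D., D. Levine, and J. Tirole (1985). Infinite-horizon models of bargaining with one-sided incomplete information. In A. Roth (ed.), \emph{Game-Theoretic Models of Bargaining}. Cambridge University Press.
\item Gul, F., H. Sonnenschein, and R. Wilson (1986). Foundations of dynamic monopoly and the Coase conjecture. \emph{Journal of Economic Theory} 39, 155--190.
\item Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.
\item Kolotilin, A. (2015). Experimental design to persuade. \emph{Games and Economic Behavior} 90, 215--226.
\item Li, Z., J. Libgober, and X. Mu. Sequentially optimal pricing under informational robustness. arXiv:2202.04616, first posted February 2022.
\item Libgober, J., and X. Mu (2021). Informational robustness in intertemporal pricing. \emph{Review of Economic Studies} 88, 1224--1252.
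\item Libgober, J., and X. Mu (2023). Coasian dynamics under informational robustness. Working paper.
\item Weber, R. (1992). On the Gittins index for multiarmed bandits. \emph{Annals of Applied Probability} 2, 1024--1033.
\end{list}

\appendix
\section{Proofs}

\subsection{The Characterization}

We prove Theorem \ref{thm:main} in five steps. Throughout, an experiment turns a belief $\mu$ with mean $m$ into a random posterior $\tilde\mu$ with mean $\tilde m$. A randomization over experiments counts as one experiment.

\step{1}{A static inequality.}

\begin{lemma}\label{lem:pool}
For every $w$, $\E\,G_{\tilde\mu}(w)\le G_\mu(w)$. If equality holds, then $\E(\tilde m-w)^+=(m-w)^+$.
\end{lemma}

\begin{proof}
After each signal, select the bottom $G_{\tilde\mu}(w)$ fraction of the posterior. The resulting event $A$ is a $w$-pool of probability $\E\,G_{\tilde\mu}(w)$, which gives the inequality. If $\E(\tilde m-w)^+\ne(m-w)^+$, then $\tilde m-w$ takes both signs with positive probability. Signals with $\tilde m<w$ make $\E[(v-w)\one_A]<0$, and signals with $\tilde m>w$ make $\Prob(A)<1$. So $A$ can be enlarged while remaining a pool, and the inequality is strict.
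\end{proof}

\step{2}{Nature and the buyer.}
Fix any pricing strategy. Call $\mu$ \emph{tie-free} at $p^t$ if, almost surely given $p^t$, it has no atom at any of $w_t,\dots,w_T$. Atomless beliefs are tie-free. We have $\E\,\tilde\mu(\{w\})=\mu(\{w\})$, and later prices are independent of the current signal. So under any experiment, a tie-free belief is almost surely followed by one that is tie-free in the next period.

Given a period-$t$ experiment and the buyer's response to it, define
\[
K(w)=\E\big[\one\{\text{she waits at }t\}\,G_{\tilde\mu}(w)\big].
\]

\begin{lemma}\label{lem:nature}
Suppose that Nature and the buyer are sequentially rational, and that Nature moves at $p^t$ with a tie-free belief $\mu$.
\begin{enumerate}
\item[(i)] The buyer's continuation payoff is $\int(m-w)^+d\nu_t$, and the seller's is $\int w(1-G_\mu(w))\,d\nu_t$.
\item[(ii)] For each $s\ge t$ and almost every continuation of prices, the event that she has not bought by the end of period $s$ is a largest $z$-pool, where $z=\min\{w_t,\dots,w_s\}$.
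\end{enumerate}
Conversely, the myopic threshold process and the rule ``buy if and only if $\tilde m>w_t$'' are sequentially rational at all histories and give the payoffs in (i). This remains true if, at one history, Nature substitutes an experiment with $K=G_\mu$ $\nu_t$-almost everywhere.
\end{lemma}

\begin{proof}
We use backward induction. Consider any period-$t$ experiment. By (i) at $t+1$, or because $\lambda_T=0$, waiting gives the buyer $C_t(\tilde m)$ and the seller $\int w(1-G_{\tilde\mu}(w))\,d\lambda_t$. So she buys if $\tilde m>w_t$, waits if $\tilde m<w_t$, and by \eqref{eq:lottery} obtains $\int(\tilde m-w)^+d\nu_t$.

Whenever she waits, $G_{\tilde\mu}=1$ on $[w_t,\infty)$, so we may replace $\lambda_t$ by $\nu_t$ in the seller's payoff. Whenever she buys, he gets $p_t=\int w\,d\nu_t$. His expected profit is therefore
\begin{equation}\label{eq:profit}
\int w\,(1-K(w))\,d\nu_t,\qquad\text{where } K(w)\le\E\,G_{\tilde\mu}(w)\le G_\mu(w).
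\end{equation}

Nature can approach this bound. For $0<x<G_\mu(w_t)$, let it reveal whether $v$ is in the bottom $x$ fraction of $\mu$. That fraction has mean strictly below $w_t$, because $\mu$ has no atom at $w_t$. The buyer then waits, so $K\ge\min\{x,G_\mu\}$ by \eqref{eq:trunc}. As $x\uparrow G_\mu(w_t)$, the right side tends to $G_\mu$ on $[0,w_t]$, which carries $\nu_t$. (If $G_\mu(w_t)=0$, then $K=G_\mu=0$ there already.) Nature's optimal experiment must thus satisfy
\begin{equation}\label{eq:tight}
K=G_\mu\qquad\nu_t\text{-almost everywhere.}
\end{equation}
This includes the point $w=0$: if $\nu_t$ has an atom there, then $\mu$ has none, and $K(0)=G_\mu(0)=0$. Now \eqref{eq:profit} gives the seller's payoff in (i), and the equality case of Lemma \ref{lem:pool} gives the buyer's.

For (ii), first take $s=t$. Waiting is a $w_t$-pool of probability $K(w_t)$. This equals $G_\mu(w_t)$ because $\nu_t$ has an atom at $w_t$. For $s>t$, let $z'=\min\{w_{t+1},\dots,w_s\}$. Averaging (ii) at $t+1$ over the signal shows that, given prices, the event in question is a $z'$-pool of probability $K(z')$. If $z'\ge w_t$, this is the probability of waiting at $t$, so the two events coincide almost surely and the case $s=t$ applies. Otherwise $z'=z$, and $K(z)=G_\mu(z)$ almost surely by \eqref{eq:unroll} and \eqref{eq:tight}, since $\Prob(N=s)>0$.

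For the converse, run the induction for (i) at all beliefs. The buyer's rule is optimal, and \eqref{eq:profit} holds for every experiment. She now waits when indifferent, so $x=G_\mu(w_t)$ attains \eqref{eq:tight} whether or not $\mu$ has atoms. Any experiment that satisfies \eqref{eq:tight} is optimal and gives the payoffs in (i).
\end{proof}

Taking $t=1$ and $\mu=F$ in (ii) gives \eqref{eq:q} almost surely. This proves Theorem \ref{thm:main}(a).

\step{3}{A convex recursion.}
Put $\delta_t=\delta$ for $t<T$, $\delta_T=0$ and $V_{T+1}=0$. For $t=T,\dots,1$, define
\begin{align}
x_t(p)&=\operatorname*{arg\,max}_{x\in[0,1]}\Big\{px-(1-\delta_t)\int_0^xg-\delta V_{t+1}(x)\Big\},\label{eq:x}\\
V_t(q)&=\max_{p\in[\lv,\uv]}\big\{p\,(q-x_t(p))+\delta V_{t+1}(x_t(p))\big\},\qquad q\in\mathbb R,\label{eq:V}
\end{align}
and let $M_t(q)$ be the set of maximizers in \eqref{eq:V}.

If $V_{t+1}$ is convex, then \eqref{eq:x} is strictly concave, so $x_t$ is single-valued and continuous. Then $V_t$ has the form $\max_p\{pq+b(p)\}$ with $b$ continuous on a compact set. By the envelope theorem (Danskin 1967), such a function is convex, and its left and right derivatives are the smallest and largest maximizers. The recursion is thus well defined.

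Let $I_T(x)=\{g(x)\}$, and for $t<T$ let
\[
I_t(x)=(1-\delta)g(x)+\delta\,[\min M_{t+1}(x),\ \max M_{t+1}(x)].
\]
The first-order conditions for \eqref{eq:x} are
\begin{equation}\label{eq:foc}
\begin{aligned}
x_t(p)\ge x&\iff p\ge\min I_t(x)&&(0<x\le1),\\
x_t(p)=x&\iff p\in I_t(x)&&(0<x<1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:rec}
\emph{(i)} $x_t(p)=0$ if and only if $p\le\lv$, and $V_t(0)=0$.

\emph{(ii)} Let $0<q\le1$. Every $p\in M_t(q)$ has $x_t(p)<q$ and $p<g(q)$. Moreover, $V_t(q)$ and $M_t(q)$ are the maximum and the set of maximizers, over all $p\ge0$, of
\[
R_t(p,q)=p\,(q-x)+\delta V_{t+1}(x),\qquad x=\min\{q,x_t(p)\}.
\]
\end{lemma}

\begin{proof}
We use backward induction. By (ii) at $t+1$, $I_t(x)\subset(\lv,g(x)]$ for $0<x\le1$. So by \eqref{eq:foc}, $x_t(p)>0$ implies $p>\lv$, and $p\ge g(x)$ implies $x_t(p)\ge x$. This proves the first claim in (i), and shows that $x_t(p)<q$ implies $p<g(q)$.

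Suppose $x=x_t(p)\ge q\ge0$. Comparing $x$ with $q$ in \eqref{eq:x} gives $p(x-q)\ge\delta(V_{t+1}(x)-V_{t+1}(q))$. So the maximand in \eqref{eq:V} is at most $\delta V_{t+1}(q)$. For $q=0$ this bound is zero and $p=\lv$ attains it, which completes (i).

For $q>0$, take $0<x<q$ and $p=\max I_t(x)$. The maximand then exceeds $\delta V_{t+1}(q)$ by
\[
(q-x)\Big[(1-\delta_t)g(x)+\delta V_{t+1}'(x+)-\delta\,\frac{V_{t+1}(q)-V_{t+1}(x)}{q-x}\Big].
\]
By convexity, the bracket tends to $(1-\delta_t)g(q)>0$ as $x\uparrow q$. Hence $V_t(q)>\delta V_{t+1}(q)$, and prices with $x_t(p)\ge q$ are suboptimal in both problems. Prices below $\lv$ give $R_t=pq<\lv q=R_t(\lv,q)$. All other prices lie in $[\lv,\uv]$, and at them the two objectives coincide.
\end{proof}

One observation connects the recursion to the game. Let $0<x\le1$, and suppose that either $t=T$ or, almost surely after $p^t$, we have $p_{t+1}\in M_{t+1}(x)$ and $w_{t+1}<g(x)$. Then \eqref{eq:lottery} gives $C_t(g(x))=\delta_t(g(x)-\E p_{t+1})$. Therefore
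\begin{equation}\label{eq:sign}
w_t-g(x)\text{ has the sign of }p_t-\hat p,\quad\text{where }\hat p=(1-\delta_t)g(x)+\delta_t\E p_{t+1}\in I_t(x).
\end{equation}

\step{4}{Uniqueness.}
Fix a direct equilibrium, and apply Lemma \ref{lem:nature}(ii) with $s=t$ in successive periods. Directness keeps the waiting buyer's belief equal to a truncation of $F$, which is atomless. So \eqref{eq:q} holds at \emph{every} price history, on path or off. Scale the seller's continuation profit by the probability $q_{t-1}$ that the buyer is present.

We show by backward induction that, whenever $q:=q_{t-1}>0$, each price $p$ leads to $q_t=\min\{q,x_t(p)\}$, the seller's price lies in $M_t(q)$ almost surely, and his profit is $V_t(q)$.

Fix $p$ and write $x=q_t=\min\{q,G(w_t)\}$. If $x=0$, then $p\le w_t\le\lv$, so $x_t(p)=0$. If $x>0$, then $w_t\ge g(x)$, with equality when $x<q$. For $t<T$, the induction hypothesis and Lemma \ref{lem:rec}(ii) give $p_{t+1}\in M_{t+1}(x)$ and $q_{t+1}<x$, that is, $w_{t+1}<g(x)$. So \eqref{eq:sign} applies and yields $p\ge\hat p$, with equality when $x<q$. By \eqref{eq:foc}, $x_t(p)\ge x$, with equality when $x<q$. In all cases $x=\min\{q,x_t(p)\}$. The price $p$ thus earns $R_t(p,q)$, and Lemma \ref{lem:rec}(ii) completes the induction.

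Now let $t<T$ and $p_t\in M_t(q)$, and suppose the market does not clear, so that $0<x=x_t(p_t)<q$. All prices in $I_t(x)$ lead to the same $x$, so optimality requires $p_t=\max I_t(x)$. Since also $p_t=\hat p$ and $\delta>0$, the next price is $\max M_{t+1}(x)$ almost surely. The path is therefore
\[
p_1\in M_1(1),\qquad q_t=x_t(p_t),\qquad p_{t+1}=\max M_{t+1}(q_t),
\]
and the profit is $V_1(1)$. Finally, $p_{t+1}<g(q_t)$ by Lemma \ref{lem:rec}(ii), so $p_t=(1-\delta)g(q_t)+\delta p_{t+1}>p_{t+1}$.

\step{5}{Existence.}
The seller keeps a state $q>0$, initially $1$, and opens with any lottery on $M_1(1)$. After posting $p$ in period $t$ at state $q$, he continues as follows.
\begin{itemize}
\item If $0<x_t(p)<q$, the state becomes $x=x_t(p)$. He mixes between $\min M_{t+1}(x)$ and $\max M_{t+1}(x)$ so that $\hat p=p$, which is possible by \eqref{eq:foc}.
\item Otherwise the state remains $x=q$, and he posts $\min M_{t+1}(q)$. If $x_t(p)\ge q$, then $p\ge\hat p$ by \eqref{eq:foc}.
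\end{itemize}
Nature and the buyer use the strategies in the converse part of Lemma \ref{lem:nature}, so both are sequentially rational.

We check by backward induction that $\min\{q,G(w_t)\}=\min\{q,x_t(p)\}$ at every history. If $p\le\lv$, then $w_t=p$ because all later prices are at least $\lv$, and both sides are zero. If $p>\lv$, then for $t<T$ the induction hypothesis and Lemma \ref{lem:rec}(ii) give $w_{t+1}<g(x)$. By \eqref{eq:sign}, $w_t\ge g(x)$, with equality when $x<q$, so both sides equal $x$.

After a price $p\le\lv$, Nature's signal is uninformative and the buyer should accept. Let the seller attribute a rejection to her mistake. Then at every state $q$, he believes that she knows only that $F(v)\le q$. By backward induction and Lemma \ref{lem:rec}(ii), a price $p$ earns $R_t(p,q)$, and his choices in $M_t(q)$ are optimal. This is a direct equilibrium, which completes the proof of Theorem \ref{thm:main}. \qed

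\subsection{The Counterexamples}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $\delta=1/2$, $T=3$ and $F=U[0,2H]$ with $H\ge252$. Maximizing the quadratic profit in each period gives the direct equilibrium cutoffs $w_3=\frac12w_2$, $w_2=\frac35w_1$ and $w_1=\frac{29}{49}H$. The opening price is $\frac{841}{1960}H$, and the profit is half of it. We change play only after the opening price $189$. We measure probability in units of $1/H$, so that $G(w)=w$ on $[0,H]$.

\step{1}{Extra information.}
After $p_1=189$, Nature says ``buy'' if $v>504$, and otherwise sends $A$ or $B$. It sends $A$ on $[63,79]$ and $B$ on the rest of $[0,142]$. On $(142,504]$ it sends $A$ with probability $8/71$, independently of $v$. Later it uses myopic thresholds for the buyer's actual belief.

For $142\le y\le504$, the mean of $v$ given $v\le y$ and either message is $y/2$. In particular, both messages have mean $252$. For $\frac{63}2\le w\le71$, the largest $w$-pool in $A$ has mass $(w-63)^+$. The largest in $B$ ends at the point $y\ge79$ with $(y-w)^2=(w-16)^2+2016$, and has mass $(y-16)/2$. If the buyer waits after $A$ and $B$, then
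\[
K(w)=(w-63)^++\tfrac12\Big(w-16+\sqrt{(w-16)^2+2016}\Big)\quad\text{on }\big[\tfrac{63}2,71\big],
\]
and $K(w)=w$ on the rest of $[0,252]$. We claim that
\begin{equation}\label{eq:tie}
w\,(168-K(w))\le84^2,\qquad\text{with equality at }w=63\text{ and }w=84.
\end{equation}
This is clear where $K(w)=w$. On $[\frac{63}2,71]$, $K$ is convex and $168-84^2/w$ is concave. Both equal $56$ at $w=63$, where the slope $16/9$ of the second lies between the one-sided slopes $56/65$ and $121/65$ of $K$. This proves \eqref{eq:tie}.

\step{2}{The continuation.}
From period $2$ on, the seller faces the continuous and strictly increasing distribution $K$ in place of $G$. Steps 3 and 5 of the previous proof use no other property of $G$, so they supply strategies after every second price. A positive price with cutoff $x$, capped at $252$, earns
\[
\tfrac12x\,(252-K(x))+\tfrac12\E\big[p_3\,(252-K(p_3))\big],
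\]
where $p_3$ maximizes $w(K(x)-K(w))$. By \eqref{eq:tie} and revealed preference, $p_3\le63$ if $x<168$. Likewise $p_3\ge84$, and hence $p_3=x/2$, if $x>168$.

For $x\ge168$, profit is at most $\frac12x(252-x)+\frac14x(252-\frac x2)$. This decreases from the value $14112$ at $x=168$, which the prices $(p_2,p_3)=(126,84)$ attain. For $x<168$, note that \eqref{eq:tie} gives $w(252-K(w))\le84^2+84w$. Together with $K(x)=x$ for $x\ge84$, this implies $x(252-K(x))\le126^2$. So profit is at most
\[
\tfrac12\cdot126^2+\tfrac12\,(84^2+84\cdot63)=14112.
\]
Hence $(126,84)$ is optimal, and we let the seller choose it.

\step{3}{The first period.}
The path $(189,126,84)$ has cutoffs $(252,168,84)$, and $K=G$ at all three. By the converse part of Lemma \ref{lem:nature}, Nature and the buyer are sequentially rational, and expected profit is $189-40572/H$. Other opening prices earn what they did before. So the new path is an equilibrium path whenever
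\begin{equation}\label{eq:better}
189-40572/H\ \ge\ \tfrac{841}{3920}H.
\end{equation}
Take $H=H_1:=189\cdot1960/841\approx440.5$. The direct equilibrium has prices of about $(189,\,117.3,\,78.2)$ and profit $94.5$. The new equilibrium has prices $(189,126,84)$ and profit about $96.9$. This proves the first claim.

\step{4}{Randomization.}
Inequality \eqref{eq:better} fails at $H=252$, so it holds with equality at some $H_0\in(252,H_1)$. At $H_0$ the direct equilibrium opens below $189$, and tossing a coin between the two opening prices is also an equilibrium.

Now take $T=4$, and scale the uniform prior so that a direct equilibrium has first cutoff $H_0$. Let the coin-toss equilibrium follow the opening price $\frac12H_0+\frac12\E p_2$, where $p_2$ is the price chosen by the coin. Leave play after other opening prices unchanged. By \eqref{eq:lottery}, the first cutoff is again $H_0$, and Lemma \ref{lem:nature} again covers Nature and the buyer. The new opening price is higher than the direct one, sells to the same buyers, and has the same continuation profit. It is therefore optimal, and the seller randomizes on path in period $2$.
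\end{proof}

\subsection{Safety}

\begin{proof}[Proof of Theorem \ref{thm:safe}]
Relabel the current period as $1$ and condition on its price. Truncating $F$ does not change $y$ at the remaining cutoffs. Let the path have cutoffs $w_1>\dots>w_n$, so that $p_s=(1-\delta)w_s+\delta p_{s+1}$ for $s<n$ and $p_n=w_n$. Write $y_s=y(w_s)$.

Take any learning process, and let $\tau$ be an optimal purchase date, with $\tau=\infty$ if the buyer never buys. Either $n$ is the deadline or $w_n=\lv$. In the second case $C_n(\lv)=0$, so later prices are almost surely at least $\lv$. Her posterior mean exceeds $\lv$ almost surely, so she buys by date $n$. In both cases nothing is sold after date $n$.

The lottery $\nu_1$ puts weight $c_s=\delta^{s-1}(1-\delta)$ on $w_s$ for $s<n$, and weight $c_n=\delta^{n-1}$ on $w_n$. These weights satisfy $\delta^{t-1}=\sum_{s\ge t}c_s$ and $\delta^{t-1}p_t=\sum_{s\ge t}c_sw_s$. So the payoffs of the seller and the buyer are
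\[
\sum_sc_sw_s\,\Prob(\tau\le s)\qquad\text{and}\qquad\sum_sc_s\,\E[(v-w_s)\one\{\tau\le s\}].
\]
Let $B_s=\E[(v-w_s)\one\{\tau>s\}]$. The buyer cannot gain by purchasing at $\min\{\tau,t\}$ instead, so $\sum_{s\ge t}c_sB_s\le0$ for every $t$.

Let $D_s=\one\{\tau>s\}-\one\{v\le y_s\}$. Since $\E[(v-w_s)\one\{v\le y_s\}]=0$ and $(v-y_s)D_s\ge0$,
\[
B_s=\E[(v-w_s)D_s]\ge(y_s-w_s)\,\E D_s.
\]
If $w_n=\lv$, then $B_n=\E D_n=0$ and we drop that term. For the other terms put $\theta_s=w_s/(y_s-w_s)>0$, and set $\theta_0=0$. Threshold-ratio monotonicity makes $\theta_s$ nondecreasing in $s$. The seller's shortfall from his equilibrium profit is therefore
\[
\sum_sc_sw_s\,\E D_s\ \le\ \sum_s\theta_sc_sB_s\ =\ \sum_t(\theta_t-\theta_{t-1})\sum_{s\ge t}c_sB_s\ \le\ 0.\qedhere
\]
\end{proof}

\end{document}
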